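\documentclass{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}{Example}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\To{{\mathbb T}}
\newcommand\Ne{{\mathcal N}}
\newcommand\Lp{{\mathcal L}}
\newcommand\Co{{\mathcal C}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\D{{\mathcal D}}
\newcommand\V{{\mathcal V}}
\newcommand\W{{\mathcal W}}
\newcommand\ve{\varepsilon}
\newcommand\Cor{\operatorname{Cor}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title{Exact asymptotics of correlations for intermittent symplectic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider area preserving maps of the two torus whose hyperbolicity fails on finitely many parabolic periodic orbits. We compute the leading term of the correlation function for all H\"older observables. For the maps of Liverani and Martens it is an explicit multiple of $n^{-3}$, and we find the optimal error term.
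\end{abstract}
\maketitle

\section{Introduction}

Hamiltonian systems often mix slowly because their orbits linger near regions of regular motion. One would like to read the long time behavior of the correlations off the local dynamics in such a region. For interval maps with a neutral fixed point this is achieved by the operator renewal theory of Sarig \cite{Sa1} and Gou\"ezel \cite{Go}. For symplectic maps much less is known.

The basic model is a family of maps of the two torus with one parabolic fixed point. Liverani and Martens \cite{LM} proved that its correlations are $O(n^{-2}(\ln n)^4)$. The best result we know is due to Eslami and Liverani \cite{EL}. For H\"older exponents close to one they obtain the upper bound $n^{-3}(\ln n)^4$. For observables of nonzero mean supported away from the fixed point they obtain the lower bound $n^{-3}(\ln n)^{-1}$.\footnote{They also give the bound $n^{-4+\ve}$ when one observable has zero mean. The arXiv version states it with no condition at the fixed point, but Theorem \ref{thm:main} shows that one is needed. If that observable vanishes near the fixed point, Theorem \ref{thm:local} gives $n^{-4}$.} Their proof uses the theory of Bruin, Melbourne and Terhesiu \cite{BMT}. B\'alint and Kom\'alovics \cite{BK} later gave a general scheme for removing such logarithms and applied it to billiard-like systems. The asymptotic statements of these two works concern observables supported in the inducing set. Other orders of tangency are proposed as a problem in \cite{EL}; their exponents had been predicted heuristically in \cite{ACC}.

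Here we prove that, for the maps of \cite{LM} and all H\"older $f,g$,
\[
\lim_{n\to\infty}n^3\Big(\int f\,g\circ T^n-\int f\int g\Big)
=\frac{5\,\Gamma(1/4)^8}{16\pi^2h'''(0)}\Big(f(0)-\int f\Big)\Big(g(0)-\int g\Big),
\]
where $h$ is the function defining the map. The error term we obtain is optimal. When both factors on the right vanish, smooth observables generically have correlations of exact order $n^{-5}(\ln n)^2$. We also obtain the leading term with no symmetry assumption, for every real order of tangency, and with finitely many neutral periodic orbits. In particular every monotone real analytic $h$ is covered.

The proof has two parts. The first shows that, up to an error smaller by a full power of $n$, only the orbits that stay near a neutral orbit from time $0$ to time $n$ contribute. The second measures these orbits by comparing the map with an integrable flow. From \cite{LM} we take the idea of an almost conserved energy. From \cite{EL} we take the idea of inducing with a Markov partition and of measuring long excursions at their midpoint. Precise tails were obtained from a flow, for a different kind of neutral point, in \cite{BT}. No estimate from these papers is used.

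The statements are in section \ref{sec:results}, and section \ref{sec:local} contains the local analysis. Section \ref{sec:coding} codes the dynamics, and section \ref{sec:dist} shows that area is a Gibbs measure for the coding. Section \ref{sec:renewal} proves a renewal estimate for observables that depend on both past and future. The theorems are deduced in section \ref{sec:decay}. Section \ref{sec:lower} treats optimality and closes with what remains open.

\section{The maps and the results}\label{sec:results}

Let $\To=\R/\Z$ and let $m$ be Lebesgue measure on $\To^2$. Given $h\in\Co^1(\To,\To)$, the map
\[
T(x,y)=(x+h(x)+y,\;h(x)+y)
\]
preserves $m$. If $T^k\xi=(x_k,y_k)$, then $y_k=x_k-x_{k-1}$ and
\begin{equation}\label{eq:rec}
\Delta x_k:=x_{k+1}-2x_k+x_{k-1}=h(x_k).
\end{equation}
Our first hypothesis is the following.
\begin{itemize}
\item[(H1)] $h'$ is H\"older continuous and nonnegative, and $Z:=\{h'=0\}$ is finite.
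\end{itemize}
Call $\xi$ \emph{neutral} if $x_k\in Z$ for all $k\in\Z$. Since $(x_{-1},x_0)$ determines $\xi$, the set $\Ne$ of neutral points is a finite union of periodic orbits. If it is empty, the usual cone argument shows that $T$ is Anosov, so we assume $\Ne\neq\emptyset$.
\begin{itemize}
\item[(H2)] For each $P\in\Ne$, with orbit $(x_k^*,y_k^*)$ of period $Q$, there are a real $p>1$ and numbers $b_k\ge0$, not all zero, such that $h'(x_k^*+u)=p\,b_k|u|^{p-1}+O(|u|^p)$ as $u\to0$.
\end{itemize}
Both hypotheses hold if $h$ is smooth, $h'\geq0$, and the zeros of $h'$ have finite order. In that case $p\ge3$ is an odd integer.

To each $P\in\Ne$ we attach $b=Q^{-1}\sum_{k=1}^Qb_k$ and
\begin{equation}\label{eq:kappa}
\gamma=\frac2{p-1},\qquad \beta=1+2\gamma=\frac{p+3}{p-1},\qquad
\kappa=\frac{2^{\gamma+2}}{\beta}\Big(\frac{p+1}b\Big)^{\gamma}\big(I_+^{\beta+1}+I_-^{\beta+1}\big),
\end{equation}
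where $I_+=\int_0^\infty(w^{p+1}+1)^{-1/2}dw$ and $I_-=\int_1^\infty(w^{p+1}-1)^{-1/2}dw$. We add the subscript $P$ when necessary, and set $\gamma_*=\min_P\gamma_P$, $\beta_*=1+2\gamma_*$. We write
\[
\bar f=f-\int f\,dm,\qquad \Cor_n(f,g)=\int\bar f\;\bar g\circ T^n\,dm,
\]
and $\|\cdot\|_\eta$ is the $\eta$-H\"older norm (the Lipschitz norm if $\eta=1$).

\begin{rem}
The letter $C$ and the symbols $O$, $\asymp$ stand for constants depending only on $T$, on $\eta$, and on the neighborhoods and partition chosen below. The number $\theta\in(0,1)$ may increase from one statement to the next.
\end{rem}

\begin{thm}\label{thm:main}
Assume (H1) and (H2). Let $\eta\in(0,1]$ and $s(n)=\sum_{k=1}^nk^{-\min\{1,\eta\gamma_*\}}$. For all $\eta$-H\"older $f,g$ and all $n\ge1$,
\[
\Big|\Cor_n(f,g)-\sum_{P\in\Ne}\kappa_P\,\bar f(P)\,\bar g(T^nP)\,n^{-\beta_P}\Big|
\le C\|f\|_\eta\|g\|_\eta\,n^{-\beta_*-1}s(n).
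\]
The order of the error is optimal whenever $\eta\gamma_*\le1$, in particular for every $\eta$ if $h$ is smooth.
\end{thm}

Note that $s(n)/n$ tends to zero like a power of $n$. The theorem rests on the following statement, whose error does not depend on $\eta$. For $U\subset\To^2$ let $U_n=\bigcap_{k=0}^nT^{-k}U$.

\begin{thm}\label{thm:local}
Assume (H1) and (H2), and let $U$ be a sufficiently small Borel neighborhood of $\Ne$. For all $\eta$-H\"older $f,g$ and all $n\ge1$,
\[
\Big|\Cor_n(f,g)-\int_{U_n}\bar f\;\bar g\circ T^n\,dm\Big|\le C\|f\|_\eta\|g\|_\eta\,n^{-\beta_*-1}.
\]
\end{thm}

By the \emph{cubic class} we mean the maps of \cite{LM,EL}: $h$ is smooth and odd, $h'>0$ away from $0$, and $h(x)=bx^3+O(x^5)$ with $b>0$. Then $\Ne=\{0\}$, $\gamma=1$, $\beta=3$, and $I_+=\sqrt2\,I_-=\Gamma(1/4)^2/(4\sqrt\pi)$. Hence
\[
\kappa=\frac{5\,\Gamma(1/4)^8}{96\pi^2b}.
\]
The error in Theorem \ref{thm:main} is $n^{-3-\eta}$ for $\eta<1$, and $n^{-4}\ln n$ for Lipschitz observables. For smoother observables we can say more.

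\begin{thm}\label{thm:cubic}
Let $T$ be in the cubic class, $f,g\in\Co^2(\To^2)$ and $n\ge2$. Then
\begin{equation}\label{eq:cubic1}
\Cor_n(f,g)=\kappa\,\bar f(0)\,\bar g(0)\,n^{-3}+O\big(\|f\|_{\Co^2}\|g\|_{\Co^2}\,n^{-4}\big),
\end{equation}
and the error cannot be replaced by $o(n^{-4})$. If $\bar f(0)=\bar g(0)=0$, then
\begin{equation}\label{eq:cubic2}
\Cor_n(f,g)=-\frac{3\,\Gamma(1/4)^8}{4\pi^2b^2}\,\partial_xf(0)\,\partial_xg(0)\,\frac{(\ln n)^2}{n^5}
+O\Big(\|f\|_{\Co^2}\|g\|_{\Co^2}\frac{\ln n}{n^5}\Big).
\end{equation}
\end{thm}

\begin{exmp}
For $h(x)=x-\frac1{2\pi}\sin2\pi x$ one has $b=2\pi^2/3$ and $\kappa\approx23.9$. For $h(x)=2x-\frac1{2\pi}\sin4\pi x$ the set $\Ne$ consists of two fixed points and an orbit of period two, so the leading coefficient depends on the parity of $n$.
\end{exmp}

\section{Dynamics near a neutral orbit}\label{sec:local}

We fix a neutral orbit and omit the subscript $P$. The symbol $u^p$ means $u|u|^{p-1}$.

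\subsection{A comparison flow}
Let $\Phi_t$ be the local flow of $\dot u=v$, $\dot v=bu^p$. Since $\gamma p=\gamma+2$, the dilation $(u,v)\mapsto(\lambda^\gamma u,\lambda^{\gamma+1}v)$ maps orbits to orbits and divides times by $\lambda$. Homogeneity will refer to these dilations, and a \emph{cone} is a dilation invariant subset of $\R^2\setminus\{0\}$. The functions
\[
\rho=|u|^{\frac1\gamma}+|v|^{\frac1{\gamma+1}},\qquad \Lambda=uv,\qquad
\dot\Lambda=v^2+b|u|^{p+1},\qquad E=\frac{v^2}2-\frac{b|u|^{p+1}}{p+1}
\]
are homogeneous of degrees $1$, $\beta$, $\beta+1$, $\beta+1$. Along the flow $E$ is constant and $\Lambda$ has derivative $\dot\Lambda\asymp\rho^{\beta+1}$.

The forward and backward blow-up times $\tau^\pm$ are homogeneous of degree $-1$. Let $\Omega_\pm$ be the open cone of points that escape to $u=\pm\infty$ in forward time. It contains the quadrant $\{\pm u\ge0,\ \pm v\ge0\}\setminus\{0\}$. On $\Omega_\pm$ the function $\tau^+$ is $\Co^1$: flow until $uv>0$, and express the remaining time by quadrature. In particular $\tau^+\asymp\rho^{-1}$ on $\{\Lambda\ge0\}$. Each level set of $E$ meets $\Omega_\pm$ in one orbit, so $(\tau^+,E)$ are global $\Co^1$ coordinates on $\Omega_\pm$. The reflection $v\mapsto-v$ gives the corresponding facts for $\tau^-$.

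An orbit with $E\ne0$ comes from $u=\iota_-\infty$ and goes to $u=\iota_+\infty$. We call the pair of signs $\iota=(\iota_-,\iota_+)$ its \emph{type}; $E>0$ exactly when $\iota_-\neq\iota_+$. There is one orbit for each type and each value of $|E|>0$. By quadrature its lifespan is
\begin{equation}\label{eq:life}
L:=\tau^++\tau^-=\lambda_\iota|E|^{-\frac1{\beta+1}},\qquad
\lambda_\iota=\sqrt2\Big(\frac{p+1}b\Big)^{\frac1{p+1}}I_{\operatorname{sign}E},\qquad
\sum_\iota\lambda_\iota^{\beta+1}=\beta\kappa .
\end{equation}
We denote by $X_\iota$ the solution of $\ddot X=bX^p$ of type $\iota$ whose maximal interval is $(0,1)$.

Next we choose coordinates in which $T$ is close to $\Phi_1$. Let $h_k(u)=h(x_k^*+u)-h(x_k^*)=b_ku^p+O(|u|^{p+1})$. Let $c_k$ be a $Q$-periodic solution of $c_{k+1}-c_k=\frac12(b_k+b_{k+1})-b$, with $c_k=0$ if $Q=1$. Near $T^kP$ we use the area preserving chart
\[
u=x-x_k^*,\qquad v=y-y_k^*+\tfrac12h_k(u)-c_ku^p .
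\]
Set $\nu=2$ in the cubic class and $\nu=\min\{1,\gamma\}$ otherwise. Put $\nu'=\min\{1,\nu\}$ and $S(n)=\sum_{k=1}^nk^{-\nu}$. Then $S(n)/n$ decreases to zero like a power of $n$, and $S(n)/n\ge n^{-\nu'}$.

\begin{lem}\label{lem:step}
Let $H$ be $\Co^1$ and homogeneous of degree $a$ on an open cone. Uniformly for small $\xi$ in a closed subcone,
\[
H(T^{\pm1}\xi)=H(\Phi_{\pm1}\xi)+O(\rho(\xi)^{a+1+\nu}).
\]
\end{lem}
\begin{proof}
With $\bar v=v+c_ku^p$, the map reads
\[
u_1=u+\bar v+\tfrac12h_k(u),\qquad \bar v_1=\bar v+\tfrac12\big(h_k(u)+h_{k+1}(u_1)\big).
\]
Thus $u_1=u+v+O(\rho^{\gamma+2})$ and $u_1^p-u^p=O(\rho^{\gamma+3})$. By the choice of $c_k$, we get $v_1=v+bu^p+O(\rho^{\gamma+3}+\rho^{2\gamma+2})$. The map $\Phi_1$ has the same expansion. Hence, for $\nu=\min\{1,\gamma\}$,
\begin{equation}\label{eq:step}
T-\Phi_1=\big(O(\rho^{\gamma+1+\nu}),\,O(\rho^{\gamma+2+\nu})\big).
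\end{equation}
In the cubic class both maps satisfy $u_1=u+v+\frac b2u^3+O(\rho^4)$ and $v_1=v+\frac b2(u^3+u_1^3)+O(\rho^5)$. For the flow this is the trapezoid rule, because $\frac{d^2}{dt^2}u^3=O(\rho^5)$. So \eqref{eq:step} holds with $\nu=2$. The inverse maps are treated in the same way.

Finally, after the dilation that normalizes $\rho(\xi)$ to one, both images are within $O(\rho)$ of $\xi$. Between them we therefore have $\partial_uH=O(\rho^{a-\gamma})$ and $\partial_vH=O(\rho^{a-\gamma-1})$, which gives the claim.
\end{proof}

\subsection{Passages}
Lemma \ref{lem:step} yields
\begin{gather}
\Lambda-\Lambda\circ T^{-1}=\dot\Lambda\,(1+O(\rho^{\nu'})),\qquad E\circ T-E=O(\rho^{\beta+2+\nu}),\label{eq:LE}\\
\tau^+\circ T=\tau^+-1+O(\rho^\nu)\ \text{ on }\{\Lambda\ge0\},\qquad
\tau^-\circ T^{\pm1}=\tau^-\pm1+O(\rho^\nu)\ \text{ on }\{\Lambda\le0\}.\label{eq:tau}
\end{gather}
Fix $\delta_0$ so small that the charts $\{\rho\le\delta_0\}$ at the neutral points are disjoint, and the errors $O(\rho^{\nu'})$, $O(\rho^\nu)$ above are at most $\frac12$ on them.

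Along a non-neutral orbit in the charts, $\Lambda$ increases strictly. Once $\Lambda\ge0$, the orbit stays in its quadrant, since the rescaled steps are small, and it leaves the charts within $C/\rho$ steps. If it never leaves, then $\Lambda<0$ forever, so $\tau^-\to\infty$ and the orbit converges to the neutral one. Such orbits form a null set, by Poincar\'e recurrence. The same holds in backward time.

Let $F=\{\Lambda\ge0>\Lambda\circ T^{-1}\}$. Let $t=(\tau^--\tau^+)/2$, which is the flow time elapsed since crossing $\{\Lambda=0\}$. For $0\le s\le2$ we have $\Lambda\circ\Phi_{-s}=\Lambda-s\dot\Lambda(1+O(\rho))$. Comparing with \eqref{eq:LE} we find that, near the origin of each chart,
\begin{equation}\label{eq:F}
\{0\le t\le1-C\rho^{\nu'}\}\subset F\subset\{0\le t\le1+C\rho^{\nu'}\}.
\end{equation}
On these sets $\rho\asymp1/L$.

Fix $\delta_1\in(0,\delta_0)$. A \emph{passage} of length $N$ is an orbit segment $\xi_0,\dots,\xi_N$ in the charts along our neutral orbit, with $\rho(\xi_0),\rho(\xi_N)\ge\delta_1$. We write $\xi_k=(u_k,v_k)$ and $\ell_k=1+\min\{k,N-k\}$.

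\begin{lem}\label{lem:passage}
If $N$ is large, exactly one point $\xi_{k_*}$ of the passage lies in $F$. Call it the midpoint, and give the passage the type $\iota$ of the flow orbit through it. Then
\begin{enumerate}
\item $\rho(\xi_k)\asymp1/\ell_k$ and $L(\xi_{k_*})=N+O(S(N))$;
\item $\iota_-u_0\ge0\ge\iota_-v_0$, and $\iota_+u_N\ge0$, $\iota_+v_N\ge0$;
\item $|u_k-N^{-\gamma}X_\iota(k/N)|\le C\ell_k^{-\gamma-1}S(\ell_k)$ for $0<k<N$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\Lambda(\xi_0)\ge0$ or $\Lambda(\xi_N)\le0$, then $N\le C/\delta_1$. So for large $N$ the midpoint exists, and it is unique because $\Lambda$ increases. The orbit stays in one quadrant from $k_*$ on, and in one quadrant before $k_*$. This gives (2).

For $k\ge k_*$ each step lowers $\tau^+$ by an amount in $[\frac12,\frac32]$, and $\tau^+(\xi_N)\asymp1$. Hence $\rho(\xi_k)^{-1}\asymp\tau^+(\xi_k)\asymp N-k+1$. Summing \eqref{eq:tau} and \eqref{eq:LE}, we obtain
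\begin{equation}\label{eq:leg}
\tau^+(\xi_k)=N-k+O(S(N-k+1)),\qquad E(\xi_k)=E(\xi_{k_*})+O\big((N-k+1)^{-\beta-1-\nu}\big).
\end{equation}
The symmetric estimates hold for $k\le k_*$. By \eqref{eq:F}, $\tau^+-\tau^-$ is bounded at the midpoint. Hence $k_*=N/2+O(S(N))$, and (1) follows.

Let $\zeta$ be the flow orbit with first component $N^{-\gamma}X_\iota(\cdot/N)$. Take $k_*\le k<N$ and put $\ell=\ell_k$. Then $\tau^+(\zeta(k))=N-k$. By (1) and \eqref{eq:life}, $E(\zeta)=E(\xi_{k_*})(1+O(S(N)/N))$, and this is $O(N^{-\beta-1})$. Now dilate $\xi_k$ and $\zeta(k)$ by $\ell$. Both images lie in a fixed compact subset of $\Omega_{\iota_+}$, of the form $\{C^{-1}\le\tau^+\le C,\ \tau^+\le\frac23L\}$. By \eqref{eq:leg}, their coordinates $(\tau^+,E)$ differ by $O(S(\ell)/\ell)$. These coordinates are bi-Lipschitz on compact sets, so undoing the dilation gives (3). The case $k<k_*$ is symmetric.
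\end{proof}

\subsection{The measure of long excursions}
Call a Borel neighborhood $U$ of $\Ne$ \emph{admissible} if, for each $P$, its part near $P$ and the images of that part under $T^{\pm1}$ lie in the charts at $P$ and $T^{\pm1}P$. Every sufficiently small neighborhood is admissible. Let $r$ be the first return time to $\To^2\setminus U$. If $\xi\notin U$ and $r(\xi)\ge2$, the \emph{excursion} $\xi,\dots,T^{r}\xi$ is a passage of length $r$, for a value of $\delta_1$ depending only on $U$.

Let $m_\iota(r>n)$ be the measure of the points $\xi\notin U$ whose excursion follows our neutral orbit, has type $\iota$, and has length greater than $n$. Let $U_n^P$ be the part of $U_n$ near $P$.

\begin{lem}\label{lem:tail}
For admissible $U$ and $U'$, as $n\to\infty$,
\begin{gather}
m_\iota(r>n)=Q\,(\lambda_\iota/n)^{\beta+1}\big(1+O(S(n)/n)\big),\label{eq:tail}\\
m(U_n^P)=\kappa\,n^{-\beta}\big(1+O(S(n)/n)\big),\label{eq:Un}\\
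m(U_n\,\triangle\,U_n')=O(n^{-\beta_*-1}).\label{eq:change}
\end{gather}
\end{lem}
\begin{proof}
Each long excursion has one midpoint, and each point of $F$ with small $\rho$ is the midpoint of one excursion. Since $T$ preserves $m$, we may measure midpoints instead of initial points.

On the flow orbits of type $\iota$, area is $d|E|\,dt$. By \eqref{eq:life} and \eqref{eq:F}, in each of the $Q$ charts the points of $F$ of type $\iota$ with $L>\lambda$ have area $(\lambda_\iota/\lambda)^{\beta+1}(1+O(\lambda^{-\nu'}))$. By Lemma \ref{lem:passage}(1), the condition $r>n$ lies between the two conditions $L>n\pm CS(n)$. This proves \eqref{eq:tail}.

An excursion of length $r$ contains $(r-1-n)_+$ points of $U_n$. Therefore
\[
\sum_{k=1}^Qm(U_n^{T^kP})=\sum_{j>n}\sum_\iota m_\iota(r>j)=Q\kappa\,n^{-\beta}\big(1+O(S(n)/n)\big).
\]
The same identity gives $m(U_n^P)-m(U_{n+1}^P)=O(n^{-\beta-1})$. Since $TU_{n+1}^P\subset U_n^{TP}$, we get $m(U_n^P)\le m(U_n^{TP})+O(n^{-\beta-1})$. Going around the cycle, the $Q$ summands agree up to $O(n^{-\beta-1})$. This proves \eqref{eq:Un}.

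By Lemma \ref{lem:passage}(1) there is $K$ such that $T^KU_{n+2K}\subset U_n\cap U_n'$ up to a null set. Hence $m(U_n\setminus U_n')\le m(U_n)-m(U_{n+2K})\le2K\,m(r>n)$. Exchanging $U$ and $U'$ gives \eqref{eq:change}.
\end{proof}

\section{Coding}\label{sec:coding}

Lift $h$ to a strictly increasing function on $\R$. It has the form $h(x)=dx+\varphi(x)$, with $d\ge1$ an integer and $\varphi$ periodic. If $x,x'$ are real solutions of \eqref{eq:rec} and $\delta x=x-x'$, then $\Delta\delta x_k$ has the sign of $\delta x_k$. Consequently
\begin{equation}\label{eq:convex}
\Delta|\delta x|_k\ge|h(x_k)-h(x_k')|,
\end{equation}
so $|\delta x|$ is a convex sequence.

Let $T_0$ be the hyperbolic automorphism obtained by taking $h(x)=dx$. The next lemma is of a classical kind, see \cite{Fr,Le}.

\begin{lem}
There is a homeomorphism $\Theta$ of $\To^2$ with $\Theta\circ T=T_0\circ\Theta$.
\end{lem}
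\begin{proof}
On $\ell^\infty(\Z)$ the operator $(d-\Delta)^{-1}$ is convolution with a summable kernel. If $x$ solves \eqref{eq:rec}, then $\hat x=x+(d-\Delta)^{-1}\varphi(x)$ solves $\Delta\hat x=d\hat x$. Set $\Theta(x_0,y_0)=(\hat x_0,\hat x_0-\hat x_{-1})$. This map of the plane is continuous and intertwines the lifted dynamics. Moreover $\Theta-\mathrm{id}$ is $\Z^2$-periodic, so $\Theta$ is onto.

If two points have the same image, then $|\delta x|$ is bounded and convex on $\Z$, hence constant. By \eqref{eq:convex}, $\delta x=0$. So $\Theta$ descends to a homeomorphism of the torus.
\end{proof}

By \cite{AW}, $T_0$ has Markov partitions of arbitrarily small diameter into parallelograms whose sides lie on the stable and unstable lines through $0$. Pull such a partition back by $\Theta$, and call its closed elements \emph{rectangles}. Their boundaries consist of points asymptotic, in one time direction, to a fixed point. They are therefore null, by Poincar\'e recurrence.

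We make three choices, in this order.
\begin{enumerate}
\item Fix two non-neutral periodic orbits with distinct prime periods. They avoid the boundaries of all the partitions above.
\item Fix $\delta_1$ so small that $\{\rho\le2\delta_1\}$ is admissible and misses these two orbits.
\item Fix a partition whose diameter is small in terms of $\delta_1$ and of the Lipschitz constant of $T^{\pm1}$.
\end{enumerate}
A rectangle is \emph{regular} if it misses $\{\rho\le\delta_1\}$. Let $Y$ be the union of the regular rectangles and $U$ the union of the others. Then $U$ is admissible, and $Y=\To^2\setminus U$ up to a null set.

Our alphabet consists of the allowed strings of rectangles $a=(i_0,\dots,i_r)$, $r=r(a)\ge1$, in which $i_0$ and $i_r$ are regular and the others are not. The symbol $a'$ may follow $a$ if it begins with the last rectangle of $a$. Let $(\Sigma,\sigma)$ be the resulting two-sided shift, and $\pi:\Sigma\to Y$ the coding map. It is an isomorphism, modulo null sets, between $\sigma$ and the first return map to $Y$. Let $\mu$ be the invariant probability on $\Sigma$ corresponding to $m|_Y/m(Y)$.

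The shift has big images and preimages, because there are finitely many rectangles. It is irreducible because $T_0$ is transitive, and aperiodic by choice (1). We write $r_j=r(\omega_j)$ and $r=r_0$. We write $\omega\sim_s\omega'$ if $\omega_j=\omega'_j$ for $|j|\le s$.

Two long excursions with the same symbol have the same length and run through the same charts. They also have the same type, by Lemma \ref{lem:passage}(2) and choice (3). So, with $\ell_k=1+\min\{k,r-k\}$, Lemma \ref{lem:passage}(3) gives
\begin{equation}\label{eq:same}
|x_k-x_k'|\le C\ell_k^{-\gamma-1}S(\ell_k),\qquad 0\le k\le r.
\end{equation}
For short excursions, and for $k=0,r$, this is trivial.

Finally, let $K_0=|Z|^2+2$. If $x_{-K_0},\dots,x_{-1}$ all belong to $Z$, then two of the pairs $(x_{k-1},x_k)$ coincide, and the point is neutral. By compactness there is $c>0$ such that
\begin{equation}\label{eq:kick}
\max_{-K_0\le k\le-1}\dist(x_k,Z)\ge c\qquad\text{for every }\xi\in Y.
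\end{equation}

\section{Distortion}\label{sec:dist}

For $\omega,\omega'\in\Sigma$, let $x,x'$ be the orbits of $\pi\omega,\pi\omega'$. We lift them so that they stay close as long as their symbols agree. Set $q_k=h'(x_k)$, $q_k'=h'(x_k')$ and $e_k=|q_k-q_k'|$.

\begin{lem}\label{lem:close}
If $\omega\sim_s\omega'$ with $s\ge0$, then $|x_k-x_k'|\le C\theta^s$ for $-1\le k\le r$, and $\sum_{k=0}^{r-1}\ell_ke_k\le C\theta^s$.
\end{lem}
\begin{proof}
Throughout the $2s+1$ common excursions we have $|\delta x|\le1$. By convexity, $|\delta x|$ is nondecreasing as we move away from $k$ in at least one direction; say to the right. If $j>k$ and $\dist(x_j,Z)\ge c$, then $|h(x_j)-h(x_j')|\ge c'|\delta x_j|$ for a uniform $c'>0$. By \eqref{eq:convex}, $|\delta x_{j+1}|\ge(1+c')|\delta x_j|$. By \eqref{eq:kick} there are at least $s/K_0-C$ such indices on each side of $k$ within the common range. This proves the first claim.

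Since $h'$ is H\"older, it follows that $e_k\le C\theta^s$. On the other hand, along an excursion $|u_k|,|u_k'|\le C\ell_k^{-\gamma}$. Recall that $\gamma(p-1)=2$. By (H2) and \eqref{eq:same},
\[
e_k\le C\big||u_k|^{p-1}-|u_k'|^{p-1}\big|+C\ell_k^{-2-\gamma}
\le C\ell_k^{-2}\big(S(\ell_k)/\ell_k\big)^{\min\{1,p-1\}}+C\ell_k^{-2-\gamma}\le C\ell_k^{-2-\ve}
\]
for some $\ve>0$. A weighted geometric mean of the two bounds gives $e_k\le C\theta^s\ell_k^{-2-\ve/2}$, with a larger $\theta$. The second claim follows.
\end{proof}

The slope of a tangent vector evolves by
\begin{equation}\label{eq:ric}
w_{k+1}=1-\frac1{1+q_k+w_k},
\end{equation}
and its first component is multiplied by $1+q_k+w_k$. The right side of \eqref{eq:ric} is increasing in $w_k$. So the solutions starting from $w_{-M}=0$ increase, as $M\to\infty$, to a solution $w_k=w(T^k\xi)\in[0,1]$. It satisfies $w_{k+1}\ge q_k/(1+q_k)$ and $1/w_{k+1}\le1/w_k+1$. By \eqref{eq:kick} there is $C_0$ such that
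\begin{equation}\label{eq:wlow}
w_k\ge\frac1{k+C_0}\qquad\text{for }\xi\in Y,\ k\ge0 .
\end{equation}
Define $J(\omega)=\sum_{k=0}^{r-1}\ln(1+q_k+w_k)$ along the orbit of $\pi\omega$.

\begin{lem}\label{lem:J}
If $\omega\sim_s\omega'$ with $s\ge0$, then $|J(\omega)-J(\omega')|\le C\theta^s$.
\end{lem}
\begin{proof}
By \eqref{eq:ric} and \eqref{eq:wlow}, $|w_{k+1}-w_{k+1}'|\le\big(\frac{k+C_0}{k+1+C_0}\big)^2(|w_k-w_k'|+e_k)$. Hence
\begin{equation}\label{eq:wdiff}
|w_k-w_k'|\le\Big(\frac{C_0}{k+C_0}\Big)^2|w_0-w_0'|+\sum_{j=0}^{k-1}\Big(\frac{j+C_0}{k+C_0}\Big)^2e_j .
\end{equation}
Taking $k=r$, we see that a common excursion multiplies $|w-w'|$ by at most $(C_0/(1+C_0))^2<1$ and adds at most $\sum_je_j$. For the excursion of index $-i$, $1\le i\le s$, Lemma \ref{lem:close} bounds this sum by $C\theta^{s-i}$. Therefore $|w_0-w_0'|\le C\theta^s$, with a larger $\theta$.

Now sum \eqref{eq:wdiff} over $0\le k<r$. Since $\sum_{j<k<r}\big(\frac{j+C_0}{k+C_0}\big)^2\le\min\{r-j,\,j+C_0\}\le C\ell_j$, we get
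\[
|J(\omega)-J(\omega')|\le C|w_0-w_0'|+C\sum_{j<r}\ell_je_j\le C\theta^s.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:gibbs}
For every cylinder and every $\omega$ in it, $\mu[a_0,\dots,a_{n-1}]\asymp\exp\big(-\sum_{j<n}J(\sigma^j\omega)\big)$.
\end{lem}
\begin{proof}
Let $t=r(a_0)+\dots+r(a_{n-1})$, and let $G\subset\R^2$ be a lift of the set of points following the prescribed rectangles at times $0,\dots,t$. The derivative $D_k=\partial x_k/\partial x_0$, at fixed $x_{-1}$, solves $\Delta D=qD$ with $D_{-1}=0$, $D_0=1$. In particular $D_t\ge1$. So $(x_{-1},x_t)$ are global coordinates on the plane, and $dm=D_t^{-1}dx_{-1}\,dx_t$.

Let $\tilde D$ be the solution with $\tilde D_{-1}=\tilde D_0=1$. Then $0\le\tilde D_t\le D_t$, and
\[
\prod_{k=0}^{t-1}(1+q_k+w_k)=w_0D_t+(1-w_0)\tilde D_t .
\]
By \eqref{eq:wlow} this product is comparable to $D_t$. Its logarithm is $\sum_{j<n}J\circ\sigma^j$, which by Lemma \ref{lem:J} varies by at most $C$ on the cylinder. It remains to show that $G$ has area $\asymp1$ in the coordinates $(x_{-1},x_t)$.

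The upper bound is clear. For the lower bound, recall that by the Markov property $\Theta G$ is a parallelogram described by two conditions. The stable coordinate of a point must lie in the stable side of the first rectangle. The unstable coordinate of its image under $T_0^t$ must lie in the unstable side of the last one. Choose $\xi^0\in G$ for which both coordinates are the midpoints of these sides. If $|x_{-1}-x^0_{-1}|\le\ve$ and $|x_t-x_t^0|\le\ve$, then $|x_k-x_k^0|\le\ve$ for $-1\le k\le t$, by \eqref{eq:convex}. Since $\Theta$ is uniformly continuous, both conditions then hold, for some $\ve>0$ independent of the cylinder. So $G$ contains a square of side $2\ve$.
\end{proof}

We now recall the standard consequences. By Sinai's lemma \cite[Lemma 1.6]{Bo}, whose proof uses only Lemma \ref{lem:J}, $J$ differs by the coboundary of a bounded function from a function of $(\omega_j)_{j\ge0}$ with exponentially small variations. On a mixing shift with big images and preimages, such a potential has at most one invariant Gibbs measure. The transfer operator $\Lp$ of that measure has a weight whose logarithm again has exponentially small variations \cite{MU,Sa2}. Thus the one-sided shift with the measure $\mu$ is a mixing Gibbs--Markov map.

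Let $\B$ be the space of bounded one-sided functions that are Lipschitz for the metric $\theta^{\min\{j\ge0\,:\,\omega_j\ne\omega_j'\}}$. Let $\Pi\psi=\int\psi\,d\mu$ and $R(z)\psi=\Lp(z^r\psi)$. The usual estimates for Gibbs--Markov maps \cite{AD} give the following, for words $\mathbf a,\mathbf a'$.
\begin{itemize}
\item[(G1)] $\mu[\mathbf a\mathbf a']\le C\mu[\mathbf a]\mu[\mathbf a']$. If $\mathbf a$ has length $k$, then $\|\Lp^k(1_{[\mathbf a]}\psi)\|_\B\le C\mu[\mathbf a]\|\psi\|_\B$.
\item[(G2)] $1$ is a simple isolated eigenvalue of $\Lp$ on $\B$, with eigenprojection $\Pi$.
\item[(G3)] For $|z|\le1$ we have $\|R(z)^k\psi\|_\B\le C\theta^k\|\psi\|_\B+C\|\psi\|_{L^1}$, so the essential spectral radius of $R(z)$ is less than one.
\end{itemize}

\section{A renewal estimate}\label{sec:renewal}

The generating functions used here go back to \cite{Sa1,Go}, and the separation of the term with no returns appears in \cite{BMT}. We need to treat observables that depend on the past and need not vanish on $U$. For $f$ on $\To^2$ and $0\le\ell<r$, write $f(\omega,\ell)=f(T^\ell\pi\omega)$.

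\begin{prop}\label{prop:renewal}
Let $\alpha>2$, and let $\ve_n$ be either $(n+1)^{-\alpha}$ or $(n+1)^{-\alpha}\ln(n+2)$. Let $0\le\chi(r,\ell)\le1$, and suppose that for $n\ge1$
\begin{equation}\label{eq:hyp}
\mu(r=n)\le Cn^{-\alpha},\qquad \int_{r>n}\chi(r,n)\,d\mu+\int_{r\ge n}\chi(r,r-n)\,d\mu\le C\ve_n .
\end{equation}
Let $f,g$ have zero mean. Suppose that, for some $\theta<1$,
\[
|f(\omega,\ell)|\le\chi(r,\ell),\qquad |f(\omega,\ell)-f(\omega',\ell)|\le\theta^s\chi(r,\ell)\quad\text{whenever }\omega\sim_s\omega',
\]
and that the same holds for $g$. Then $\big|\Cor_n(f,g)-\int_{U_n}f\,g\circ T^n\,dm\big|\le C\ve_n$.
\end{prop}

\subsection{Power series}
We use power series with scalar, vector or operator coefficients. Let $\A_0$ and $\A$ be the classes whose coefficients are $O(\ve_n)$ and $O((n+1)\ve_n)$ respectively. Let
\[
\D=\{H\in\A\;:\;(1-z)H'\in\A\}.
\]
The weight $(n+1)\ve_n$ is summable and regularly varying, so $\A$ is closed under products. By the Leibniz rule, so is $\D$. Note that $H\in\A_0$ if and only if $H'\in\A$, and that $((1-z)H)'=(1-z)H'-H$. It follows that
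\begin{equation}\label{eq:classes}
\A_0\subset\D,\qquad (1-z)\D\subset\A_0,\qquad
\frac{H}{1-z}\in\D\ \text{ if }H\in\A_0\text{ and }H(1)=0.
\end{equation}
All these operations are bounded for the natural norms. By (G1) and \eqref{eq:hyp}, $R\in\A_0$.

\begin{lem}\label{lem:wiener}
The series $\mathcal G(z)=(1-z)(I-R(z))^{-1}$ belongs to $\D$.
\end{lem}
\begin{proof}
It suffices to treat $\ve_n=(n+1)^{-\alpha}$. We first show that $I-R(z)$ is invertible for $|z|\le1$, $z\ne1$. Otherwise, by (G3), $R(z)\psi=\psi$ for some $\psi\ne0$. Taking $L^1$ norms gives $|z|=1$. Then $\int z^r\psi\;\overline{\psi\circ\sigma}\,d\mu=\int|\psi|^2d\mu$, so $z^r\psi=\psi\circ\sigma$, everywhere by continuity. By ergodicity $|\psi|$ is constant. Evaluating along the two periodic orbits chosen in section \ref{sec:coding} gives $z=1$, a contradiction.

Now factor
\[
I-R(z)=H(z)\big((1-z)\Pi+I-\Pi\big),\qquad
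H(z):=\frac{(I-R(z))\Pi}{1-z}+(I-R(z))(I-\Pi).
\]
By \eqref{eq:classes}, $H\in\D$. It is invertible for $z\neq1$. So is $H(1)=R'(1)\Pi+(I-\Lp)(I-\Pi)$: it is block triangular, $\Pi R'(1)\Pi=(\int r\,d\mu)\Pi$, and (G2) holds.

By the Bochner--Phillips theorem \cite{BP}, an absolutely summable series in a Banach algebra that is invertible on the closed unit disc has an absolutely summable inverse. Thus $B=H^{-1}$ has summable coefficients $B_n$.

Suppose that $\|B_n\|=O(n^{-a})$ for some $a\ge0$. In $B'=-BH'B$ the coefficients of $H'$ are $O(n^{2-\alpha})$. Splitting the convolution according to which index is at least $n/3$, we find
\[
n\|B_n\|\le Cn^{2-\alpha}+Cn^{-a}\sum_{j=1}^nj^{2-\alpha}.
\]
Hence $\|B_n\|=O(n^{1-\alpha}+n^{-a-\delta})$ with $\delta=\frac12\min\{1,\alpha-2\}$. Finitely many iterations give $B\in\A$. Then $(1-z)B'=-B\,(1-z)H'\,B\in\A$, so $B\in\D$. Finally $\mathcal G=(\Pi+(1-z)(I-\Pi))B$.
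\end{proof}

\begin{lem}\label{lem:zero}
Let $\V\in\A_0$ take values in $\B$, and let $\W\in\A_0$ take values in the dual of $\B$. If $\Pi\V(1)=0$ and $\W(1)\Pi=0$, then $\W(I-R)^{-1}\V\in\A_0$, with norm at most $C\|\V\|_{\A_0}\|\W\|_{\A_0}$.
\end{lem}
\begin{proof}
By (G2) we can solve $(I-\Lp)\psi=\V(1)$ and $\psi^*(I-\Lp)=\W(1)$, with bounded dependence on the data. By \eqref{eq:classes},
\[
\V=(I-R)\psi+(1-z)\tilde\V,\qquad \W=\psi^*(I-R)+(1-z)\tilde\W,\qquad\text{with }\tilde\V,\tilde\W\in\D.
\]
Therefore $\W(I-R)^{-1}\V=\W\psi+(1-z)\big[\psi^*\tilde\V+\tilde\W\mathcal G\tilde\V\big]$. The bracket is in $\D$ by Lemma \ref{lem:wiener}, and \eqref{eq:classes} concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:renewal}}
We have
\[
\Cor_n(f,g)=m(Y)\int\sum_{\ell=0}^{r-1}f(\omega,\ell)\,g(T^{\ell+n}\pi\omega)\,d\mu .
\]
The terms with $\ell\ge1$ and $\ell+n<r$ add up to $\int_{U_n}f\,g\circ T^n\,dm$. The term with $\ell=0$ and $n<r$ is $O(\ve_n)$, by \eqref{eq:hyp}. The remaining terms add up to $m(Y)\mathcal E_n(f,g)$. Classifying them by the index $j$ of the excursion containing the time $\ell+n$, we get
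\begin{gather}
\sum_n\mathcal E_nz^n=\sum_{j\ge1}\int V_z\;z^{r_1+\dots+r_{j-1}}\;W_z\circ\sigma^j\,d\mu,\label{eq:gen}\\
V_z=\sum_{\ell=0}^{r-1}z^{r-\ell}f(\omega,\ell),\qquad W_z=\sum_{\ell=0}^{r-1}z^\ell g(\omega,\ell).\notag
\end{gather}
We must prove that $\mathcal E_n=O(\ve_n)$.

\emph{Step 1: reduction to finitely many symbols.} Let $f_k(\cdot,\ell)$ be the conditional expectation of $f(\cdot,\ell)$ given $\omega_{-k},\dots,\omega_k$. Set $f^{(0)}=f_0$ and $f^{(k)}=f_k-f_{k-1}$, and do the same for $g$. Then $f=\sum_kf^{(k)}$ uniformly, and
\[
|f^{(k)}|\le C\theta^k\chi,\qquad \int\sum_{\ell<r}f^{(k)}(\omega,\ell)\,d\mu=0.
\]
The form $\mathcal E_n$ is bilinear and bounded for the supremum norms. So it suffices to prove
\begin{equation}\label{eq:goal}
|\mathcal E_n(f^{(k)},g^{(l)})|\le C\theta^{k+l}(K+1)^C\ve_n,\qquad K=\max\{k,l\}.
\end{equation}
From now on $V_z$ and $W_z$ are built from $f^{(k)}$ and $g^{(l)}$.

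\emph{Step 2: a convolution bound.} Consider the nonnegative sequences in $n$ given by
\[
1_{\{n=r\}},\qquad \chi(r,r-n)1_{\{1\le n\le r\}},\qquad \chi(r,n)1_{\{n<r\}} .
\]
Let $\Psi_0,\dots,\Psi_j$ be chosen among them, with $\Psi_i$ evaluated at $r=r_i$, and with $\Psi_i$ of the first kind for $0<i<j$. We claim that
\begin{equation}\label{eq:conv}
\int(\Psi_0*\dots*\Psi_j)(n)\,d\mu\le C(j+1)^{\alpha+1}\ve_n .
\end{equation}
Indeed, in each term $n=n_0+\dots+n_j$ of the convolution, some $n_i$ is at least $n/(j+1)$. Fix $i$. By (G1) we may treat the symbols in positions $0,i,j$ and the two blocks between them as independent, at the cost of a constant factor. The other indices determine $n_i$, and by \eqref{eq:hyp} the $i$-th factor contributes at most $C(j+1)^\alpha\ve_n$. The remaining factors, summed over their indices and integrated, contribute at most $C$. Summing over $i$ proves \eqref{eq:conv}.

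In particular, the terms of \eqref{eq:gen} with $j\le2K$ satisfy \eqref{eq:goal}.

\emph{Step 3: the terms with $j>2K$.} The functions
\[
A_z=\big(V_z\,z^{r_1+\dots+r_K}\big)\circ\sigma^K,\qquad B_z=z^{r_0+\dots+r_{K-1}}\;W_z\circ\sigma^K
\]
depend only on $\omega_0,\dots,\omega_{2K}$. Composing the integrand in \eqref{eq:gen} with $\sigma^K$, the $j$-th term becomes
\[
\int A_z\;z^{r_{2K+1}+\dots+r_{j-1}}\;B_z\circ\sigma^j\,d\mu=\int B_z\;R(z)^{j-2K-1}\Lp^{2K+1}A_z\,d\mu .
\]
For $|z|<1$ these terms sum to $\W(z)(I-R(z))^{-1}\V(z)$, where $\V(z)=\Lp^{2K+1}A_z$ and $\W(z)\psi=\int B_z\psi\,d\mu$.

By \eqref{eq:conv}, the $n$-th coefficients of $A_z$ and $B_z$ have $L^1$ norms at most $C\theta^k(K+1)^{\alpha+1}\ve_n$ and $C\theta^l(K+1)^{\alpha+1}\ve_n$. By (G1), the same bounds hold for the coefficients of $\V$ in $\B$ and of $\W$ in its dual. By Step 1, $\int A_1\,d\mu=\int B_1\,d\mu=0$. So Lemma \ref{lem:zero} applies and gives \eqref{eq:goal}. \qed

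\section{Decay of correlations}\label{sec:decay}

We may assume that $f$ and $g$ have zero mean and norm one. The optimality claims are left to section \ref{sec:lower}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\alpha=\beta_*+1>2$, $\ve_n=(n+1)^{-\alpha}$ and $\chi=1$. Then \eqref{eq:hyp} follows from \eqref{eq:tail}. By Lemma \ref{lem:close}, fixed multiples of $f$ and $g$ satisfy the hypotheses of Proposition \ref{prop:renewal}. This proves the theorem for the set $U$ of section \ref{sec:coding}. By \eqref{eq:change} it holds for every admissible $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $U_n^P$, replace $f(\xi)g(T^n\xi)$ by $f(P)g(T^nP)$. By \eqref{eq:Un} this produces the main term, up to $O(n^{-\beta_*-1}s(n))$. The error made in the replacement is at most
\[
C\int_{U_n}\big(\dist(\xi,\Ne)^\eta+\dist(T^n\xi,\Ne)^\eta\big)\,dm .
\]
By Lemma \ref{lem:passage}(1), the $k$-th point of an excursion is within $C\ell_k^{-\gamma_*}$ of $\Ne$. Only excursions with $r>n$ meet $U_n$, and each contributes at most $Cs(r)$. Since $s(2^jn)\le2^js(n)$, estimate \eqref{eq:tail} gives $\int_{r>n}s(r)\,dm\le Cn^{-\beta_*-1}s(n)$. Theorem \ref{thm:local} completes the proof.
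\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
In the cubic class $S$ is bounded and $Q=1$. So Lemma \ref{lem:tail} gives
\begin{equation}\label{eq:cubictail}
m_\iota(r>n)=\lambda_\iota^4n^{-4}+O(n^{-5}),\qquad m(r=n)=O(n^{-5}),\qquad m(U_n)=\kappa n^{-3}+O(n^{-4}).
\end{equation}

For \eqref{eq:cubic1}, apply Theorem \ref{thm:local} with a neighborhood such that $U=-U$, and expand $f$ and $g$ to first order at $0$. Since $T(-\xi)=-T\xi$, the terms linear in $\xi$ or in $T^n\xi$ integrate to zero over $U_n$. Apart from $f(0)g(0)m(U_n)$, what is left is at most $C\int_{U_n}(|\xi|^2+|T^n\xi|^2)\,dm$. Each excursion contributes at most $C\sum_k\ell_k^{-2}\le C$, so this is $O(m(r>n))=O(n^{-4})$.

Now suppose $f(0)=g(0)=0$, and return to the set $U$ of section \ref{sec:coding}. Take
\[
\alpha=5,\qquad \ve_n=(n+1)^{-5}\ln(n+2),\qquad \chi(r,k)=1/\ell_k .
\]
Then \eqref{eq:hyp} follows from \eqref{eq:cubictail}, and $|f(\omega,k)|\le C/\ell_k$. If $\omega\sim_s\omega'$, then Lemma \ref{lem:close} and \eqref{eq:same} give
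\[
|f(\omega,k)-f(\omega',k)|\le C\min\{\theta^s,\ell_k^{-2}\}\le C\theta^{s/2}/\ell_k.
\]
The same holds for $g$. By Proposition \ref{prop:renewal},
\[
\Cor_n(f,g)=\int_{r>n}\Xi\,dm+O(n^{-5}\ln n),\qquad
\Xi(\xi):=\sum_{k=1}^{r-n-1}f(T^k\xi)\,g(T^{k+n}\xi).
\]
If $r>2n$, then $|\Xi|\le C\sum_k(\ell_k\ell_{k+n})^{-1}\le C(\ln r)/n$. These excursions contribute $O(n^{-5}\ln n)$.

Let then $r=n+M$ with $1\le M\le n$. Quadrature gives $X_\iota(t)=A\big(\frac{\iota_-}t+\frac{\iota_+}{1-t}\big)+O(1)$ on $(0,1)$, where $A=\sqrt{2/b}$. Moreover $y_k=O(\ell_k^{-2})$. By Lemma \ref{lem:passage}(3), for $1\le k<M$,
\begin{align*}
f(T^k\xi)&=\partial_xf(0)\,\frac{\iota_-A}k+O\big(k^{-2}+n^{-1}\big),\\
g(T^{k+n}\xi)&=\partial_xg(0)\,\frac{\iota_+A}{M-k}+O\big((M-k)^{-2}+n^{-1}\big).
\end{align*}
Hence
\[
\Xi=\partial_xf(0)\,\partial_xg(0)\,\iota_-\iota_+A^2\,\frac{2\ln M}M+O\Big(\frac1M+\frac{\ln n}n\Big).
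\]
Since $m(r=n+M)=O(n^{-5})$, the error contributes $O(n^{-5}\ln n)$ in total. For the main term, \eqref{eq:cubictail} gives
\[
m_\iota(n<r\le n+M)=4\lambda_\iota^4n^{-5}\big(M+O(1+M^2/n)\big).
\]
Summing by parts, we obtain
\[
\sum_{M=1}^n\frac{2\ln M}M\,m_\iota(r=n+M)=4\lambda_\iota^4n^{-5}(\ln n)^2+O(n^{-5}\ln n).
\]
Finally, $\lambda_\iota^4=\Gamma(1/4)^8/(16\pi^2b)$ for the two types with $\iota_-\iota_+=-1$, and it is one quarter of this for the other two. Therefore $4A^2\sum_\iota\iota_-\iota_+\lambda_\iota^4=-3\Gamma(1/4)^8/(4\pi^2b^2)$, which proves \eqref{eq:cubic2}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The next lemma contains the optimality claims of Theorems \ref{thm:main} and \ref{thm:cubic}. Let $g$ be smooth, of zero mean, and equal to $1$ near $\Ne$.

\begin{lem}
\begin{enumerate}
\item If $\eta\gamma_*\le1$, there is an $\eta$-H\"older $f$ with $\bar f=0$ on $\Ne$ such that $\Cor_n(f,g)\ge C^{-1}n^{-\beta_*-1}s(n)$ for all large $n$.
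\item The function $f=g\circ T-g$ has zero mean and vanishes near $\Ne$, but $\Cor_n(f,g)$ is not $o(n^{-\beta_*-1})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $f$ of zero mean and equal to $\dist(\cdot,\Ne)^\eta$ near $\Ne$. For small $U$, Theorem \ref{thm:local} gives $\Cor_n(f,g)=\int_{U_n}f\,dm+O(n^{-\beta_*-1})$.

Consider the excursions of length $r>3n$ along an orbit with $\gamma=\gamma_*$. By \eqref{eq:tail} their initial points have measure $\asymp n^{-\beta_*-1}$. Their points of index $1\le k\le n$ belong to $U_n$. The solution $X_\iota$ can vanish only at $t=\frac12$, so $|X_\iota(t)|\asymp t^{-\gamma}$ on $(0,\frac13]$. By Lemma \ref{lem:passage}(3), $|u_k|\ge C^{-1}k^{-\gamma}$ for $C\le k\le n$. Thus $\int_{U_n}f\,dm\ge C^{-1}n^{-\beta_*-1}(s(n)-C)$, and $s(n)\to\infty$.

(2) We have $\Cor_n(f,g)=\Cor_{n-1}(g,g)-\Cor_n(g,g)$. Hence $\sum_{n>M}\Cor_n(f,g)=\Cor_M(g,g)$. By Theorem \ref{thm:main} this is $\asymp M^{-\beta_*}$ for large $M$, which excludes $\Cor_n(f,g)=o(n^{-\beta_*-1})$.
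\end{proof}

Part (2) also shows that the error in Theorem \ref{thm:local} is optimal.

\begin{rem}
Some questions are not settled here. We do not treat neutral orbits along which $h'$ vanishes to infinite order. When $\eta\gamma_*>1$, which requires a non-smooth $h$, the error in Theorem \ref{thm:main} is shown to be optimal only up to a logarithm. We do not identify the coefficient of $n^{-4}$ in \eqref{eq:cubic1}, which should be the leading one when exactly one of $\bar f(0)$, $\bar g(0)$ vanishes. Finally, the higher dimensional problem raised in \cite{LM} is not addressed: our proof uses both the monotonicity of a scalar recursion and the integrability of the comparison flow.
\end{rem}

\end{document}
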